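# Reparametrizations of Paths of Paths and Four-Dimensional *BF* Theories: Holonomies, Traces and Surface Observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connection $A$ and an adjoint-valued 2-form $B$ assign a holonomy to each parametrized square, cylinder or torus. We fix one surface and let the parametrization vary. For any Lie group, the values of the holonomy of a square lie in one coset of an explicit subgroup, and they have dense interior there. The same holds for cylinders up to conjugation. This gives a necessary and sufficient condition for the invariance of the trace in any one representation. For compact groups, all traces are invariant exactly when the fields split into a part with $B=0$, a part with $B=-F_A$ and an abelian part. For large $B$, reparametrizations fill the whole coset. For compact groups we also settle the case of a torus whose loop of initial points is free to move.

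## 1. Introduction

A connection $A$ on a principal bundle $P(M,G)$ and a 2-form $B$ of the adjoint type determine a connection over the path space of $M$. Its holonomy, studied by Cattaneo, Cotta-Ramusino and Rinaldi in [1], attaches an element of $G$ to a parametrized surface. We determine when this element, or its trace, is independent of the parametrization, and how it varies otherwise.

We first recall the origin of the question and what is known about it.

### 1.1. Surface observables in *BF* theories

The pair $(A,B)$ is the field content of four-dimensional $BF$ theories, and the trace of the holonomy is proposed in [1] as an observable attached to a surface. For compact $G$, Theorem 6.3 of [1] proves that this trace is invariant under reparametrizations of a cylinder in three cases. On the surface, either $B=0$, or $B=-F_A$, or $A$ and $B$ reduce to one abelian subgroup. For flat $A$, Theorem 3.6 of [1] gives invariance on a square to first order in $B$. No converse is given there.

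The ordering problem for non-abelian 2-forms goes back to Teitelboim [2], and the same connection on loop space was introduced independently in [3]. Higher gauge theory obtains invariance by requiring the fake curvature, here $B+F_A$, to vanish [4], [5], [6].

Two works come closest to ours. Baez and Schreiber [4, Prop. 2.13] characterize invariance under thin homotopy by the vanishing, on certain directions, of an iterated integral of the fake curvature and $B$. Alvarez, Ferreira and Sánchez-Guillén [7] relate reparametrization invariance to locality of the curvature on based loop space, and conclude that the holonomy group is then abelian. So the role of the commutator of $B+F_A$ with $B$ is known.

Those results require the group-valued holonomy to be invariant on all surfaces. We assume invariance on *one* surface, and of *one* trace. We also describe the set of values when invariance fails, which to our knowledge has not been done. The higher Ambrose–Singer theorem of [8] answers a different question, since there the surface varies. The recent invariant holonomy of [9] is a different construction, based on a loop algebra.

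### 1.2. Geometry

In Sect. 2 we transport all values of $B+F_A$ and of $B$ to a base point. Their commutators generate an ideal $\mathfrak s$ in the Lie algebra generated by these values. Let $S$ be the corresponding group.

Sect. 3 constructs deformations of the parametrization supported in thin strips. They barely change the holonomy, but they let a single path sample the fields anywhere in the holonomy bundle.

Sect. 4 contains the main result, Theorem 4.2: *reparametrizations move the holonomy inside a coset of $S$, up to conjugation on a cylinder, and they sweep out open subsets of that coset.* The fields are only assumed smooth, $G$ is any Lie group, and the surface need not be immersed. For compact $G$ and large $B$ the whole coset is attained. The proof combines point-pushing with two ideas from control theory, needle variations and the choice of a point of maximal rank (cf. [10]).

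In Sect. 5 we deduce the exact condition for the invariance of one trace. For compact $G$ we show that the three cases of [1], combined and possibly twisted by monodromy, are the only ones in which all traces are invariant.

In Sect. 6 we remove, for tori, the assumption of [1] that the loop of initial points is preserved.

## 2. Horizontal lifts and reparametrizations

Let $I=[0,1]$ and $S^1=\mathbb R/\mathbb Z$. The surface $\Sigma$ is the square $I\times I$, the cylinder $S^1\times I$ or the torus $S^1\times S^1$, with coordinates $(s,t)$. A prime denotes $\partial_s$ and a dot denotes $\partial_t$.

We fix a smooth map $\Gamma\colon\Sigma\to M$ and pull $P$, $A$, $B$ back to $\Sigma$, keeping their names. Unless stated otherwise, $G$ is any finite-dimensional Lie group. Matrix notation is used only for convenience. When $G$ is compact we fix an invariant inner product on $\mathfrak g$.

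Fix $p\in P$ over $o=(0,0)$. Let $\mathcal D$ be the group of diffeomorphisms of $\Sigma$ joined to the identity by a smooth isotopy fixing $o$. Put $\Sigma^\circ=\Sigma\setminus(\partial\Sigma\cup\{o\})$. Isotopies with compact support in $\Sigma^\circ$ generate a normal subgroup $\mathcal D_c\subset\mathcal D$.

### 2.1. The holonomy and the associated Lie algebras

Write $B=\hat B\,ds\wedge dt$ and $F_A=\hat F\,ds\wedge dt$, with $\hat B,\hat F\colon P\to\mathfrak g$ equivariant. Put $\hat C=\hat B+\hat F$.

For $\phi\in\mathcal D$, let $u=u_\phi\colon I\times I\to P$ be the lift of $\phi$ that starts at $p$ and is $A$-horizontal along $t=0$ and along every line $s=\text{const}$. Let $J>0$ be the Jacobian of $\phi$, and set
$$b=J\,\hat B\circ u,\qquad f=J\,\hat F\circ u,\qquad c=b+f .$$
We add the subscript $\phi$ when needed. The structure equation gives
$$u^*A=a\,ds,\qquad a(s,t)=-\int_0^t f(s,\tau)\,d\tau .\tag{2.1}$$
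The parallel transport of [1] is the solution of
$$k'=-\beta k,\qquad k(0)=1,\qquad \beta(s)=\int_0^1 b(s,t)\,dt .\tag{2.2}$$
On the cylinder and the torus define $m_\phi$ by $u(1,0)=p\,m_\phi$. On the square put $m_\phi=1$. The *holonomy* is
$$H(\phi)=m_\phi\,k_\phi(1).$$
In the notation of [1], this is $\mathcal H_{(A,B)}(\Gamma\circ\phi,p)$ on the square and $\mathrm{Hol}_{(A,B)}(\Gamma\circ\phi,p)$ otherwise.

Let $Q\subset P$ be the holonomy bundle, that is, the set of points joined to $p$ by piecewise smooth horizontal paths over $\Sigma$. Let $\Phi$ be the holonomy group of $A$ over $\Sigma$. Every $u_\phi$ takes values in $Q$.

**Definition 2.1.** *Let $\mathfrak b$, $\mathfrak c$, $\mathfrak h$ be the linear spans of $\hat B(Q)$, $\hat C(Q)$, $\hat F(Q)$. Let $\mathfrak k$ be the Lie algebra generated by $\mathfrak b$, and put $\mathfrak l=\mathfrak k+\mathfrak h$. Let $\mathfrak s$ be the smallest $\operatorname{ad}\mathfrak b$-invariant subspace containing $[\mathfrak c,\mathfrak b]$.*

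All these spaces are $\Phi$-invariant, and each of $\mathfrak b,\mathfrak c,\mathfrak h$ lies in the sum of the other two. By the Ambrose–Singer theorem, $\mathfrak h$ is the Lie algebra of $\Phi$ [11, Ch. II]. Hence $\mathfrak l$ is the Lie algebra generated by $\mathfrak b$ and $\mathfrak c$. Both $\mathfrak k$ and $\mathfrak s$ are ideals in it.

Let $K$ and $S$ be the connected Lie subgroups with Lie algebras $\mathfrak k$ and $\mathfrak s$, each with its own manifold topology. Then $k_\phi(s)\in K$ and $m_\phi\in\Phi$, and both groups normalize $S$.

### 2.2. Variation of the holonomy

Set
$$R(s,t)=\Big[\int_0^t c(s,\tau)\,d\tau,\ \int_t^1 b(s,\tau)\,d\tau\Big],\qquad D(s)=c(s,0)-b(s,1).$$
The next formula is a form of the curvature computation in [1] (see also [4], [7]). We derive it because we need its boundary terms.

**Theorem 2.2.** *Let $\phi_r=\phi\circ\psi_r$ be a smooth family in $\mathcal D$ with $\psi_0=\mathrm{id}$. Write $\delta=\partial_r|_{r=0}$, $Z=\delta\psi_r=\zeta\partial_s+\xi\partial_t$ and $\nu(s)=\int_0^1\zeta b\,dt$. Then*
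$$H^{-1}\delta H=(1-\mathrm{Ad}_{H^{-1}})\,\nu(0)+\int_0^1\mathrm{Ad}_{k(s)^{-1}}\Big(\int_0^1\dot\zeta R\,dt+\xi(s,0)D(s)\Big)ds .\tag{2.3}$$
*On the square and the cylinder $\xi(s,0)=0$. On the square also $\nu(0)=0$.*

*Proof of Theorem 2.2.* The last assertions hold because $Z$ is tangent to the boundary. In all three cases $\xi(s,1)=\xi(s,0)$.

Extend $u$ to the universal cover of $\Sigma$ by the same rule. Write $u_{\phi_r}=(u\circ\psi_r)g_r$ and $\gamma=\delta g_r$, so that $\gamma(0,0)=0$. Then
$$\delta(u^*A)=L_Z(a\,ds)+[a,\gamma]\,ds+d\gamma,\qquad \delta b=\partial_s(\zeta b)+\partial_t(\xi b)+[b,\gamma].$$
The $dt$-component of $\delta(u^*A)$ vanishes everywhere, and its $ds$-component vanishes at $t=0$. By (2.1) this gives
$$\gamma(s,t)=\gamma_0(s)-\int_0^t a\dot\zeta\,d\tau,\qquad \gamma_0(s)=\int_0^s(\xi f)(\sigma,0)\,d\sigma .$$

Put $\beta_+=\int_t^1b\,d\tau$. Integrating $\delta b$ in $t$ and exchanging the order of integration, we get
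$$\delta\beta=\nu'+\xi(s,0)\big(b(s,1)-b(s,0)\big)+[\beta,\gamma_0]-\int_0^1\dot\zeta\Big[\int_0^tf\,d\tau,\ \beta_+\Big]dt .$$
Integration by parts gives $\nu=\zeta(s,0)\beta+\int_0^1\dot\zeta\beta_+\,dt$. Hence $[\beta,\nu]=\int_0^1\dot\zeta\,[\int_0^tb\,d\tau,\beta_+]\,dt$. With $\mu=\nu+\gamma_0$ we obtain
$$\delta\beta=\mu'+[\beta,\mu]-\int_0^1\dot\zeta R\,dt-\xi(s,0)D .$$

By (2.2),
$$(k^{-1}\delta k)'=-\mathrm{Ad}_{k^{-1}}\delta\beta,\qquad(\mathrm{Ad}_{k^{-1}}\mu)'=\mathrm{Ad}_{k^{-1}}(\mu'+[\beta,\mu]).$$
So $k(1)^{-1}\delta k(1)$ equals $\mu(0)-\mathrm{Ad}_{k(1)^{-1}}\mu(1)$ plus the integral in (2.3).

On the square $\mu(0)=\mu(1)=0$. In the other cases $u(s+1,t)=u(s,t)m$ and $m^{-1}\delta m=\gamma_0(1)$. Thus $\mu(0)=\nu(0)$ and $\mu(1)=\mathrm{Ad}_{m^{-1}}\nu(0)+m^{-1}\delta m$. Since $H=mk(1)$, formula (2.3) follows. ∎

The same proof applies when $o$ moves, if $p$ is transported along its track. This leaves $Q$ unchanged, so fixing $o$ is no restriction in the statements on traces below.

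Define
$$W(\phi)=\operatorname{span}\{\mathrm{Ad}_{k(s)^{-1}}R(s,t):(s,t)\in I\times I\}.$$

**Corollary 2.3.** *We have $W(\phi)\subset\mathfrak s$. Moreover $W(\phi)$ is the set of vectors $H^{-1}\delta H$ obtained from $Z=\zeta\partial_s$ with $\zeta\in C_c^\infty((0,1)^2)$.*

*Proof of Corollary 2.3.* The inclusion holds because $R\in[\mathfrak c,\mathfrak b]$ and $k(s)\in K$. By (2.3) the stated vectors form a subspace of $W(\phi)$. A linear form that kills this subspace is constant in $t$ on $\mathrm{Ad}_{k(s)^{-1}}R(s,t)$. Since $R(s,0)=0$, it kills $W(\phi)$. ∎

## 3. Thin deformations of a path of paths

The space $W(\phi)$ can vanish for all $\phi$ smoothly close to the identity even when $\mathfrak s\neq0$. We therefore use a weaker notion of closeness, given by the pseudometric
$$d(\phi,\psi)=\|b_\phi-b_\psi\|_{L^1}+\|c_\phi-c_\psi\|_{L^1}+\operatorname{dist}(m_\phi,m_\psi).$$
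From now on, topological statements about $\mathcal D$ refer to $d$.

**Lemma 3.1.** *The elements $k_\phi(s)$ and $H(\phi)$ of $G$ depend continuously on $\phi$. The function $\dim W$ is lower semicontinuous, and $W$ is continuous on any set where its dimension is constant.*

*Proof of Lemma 3.1.* The solution of (2.2) depends continuously on $\beta\in L^1$, which gives the first claim.

Let $\phi_n\to\phi$. It suffices to check the other claims along a subsequence. Choose one for which $b_{\phi_n}(s,\cdot)$ and $c_{\phi_n}(s,\cdot)$ converge in $L^1(I)$ to $b_\phi(s,\cdot)$ and $c_\phi(s,\cdot)$ for almost every $s$. For these $s$ and all $t$ we have $R_{\phi_n}(s,t)\to R_\phi(s,t)$. By continuity in $s$, these values of $s$ suffice to span $W(\phi)$. Thus a basis of $W(\phi)$ is a limit of vectors of $W(\phi_n)$. ∎

The first deformation changes the weights along one path.

**Lemma 3.2.** *Let $\phi\in\mathcal D$, $s_0\in(0,1)$ and $w\in C_c^\infty(0,1)$ with $|w|<1$. There are $\phi_n\to\phi$ in $\phi\mathcal D_c$ with*
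$$b_{\phi_n}(s_0,\cdot)=(1+w)\,b_\phi(s_0,\cdot),\qquad c_{\phi_n}(s_0,\cdot)=(1+w)\,c_\phi(s_0,\cdot).$$

*Proof of Lemma 3.2.* Take $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=0$, $\theta'(0)=1$ and $|\theta'|\le1$. For small $\epsilon>0$ the map
$$\psi_\epsilon(s,t)=\Big(s+\epsilon\,\theta\big(\tfrac{s-s_0}{\epsilon}\big)w(t),\ t\Big)$$
lies in $\mathcal D_c$. It fixes the lines $t=0$ and $s=s_0$, and its Jacobian on the second is $1+w$. This gives the two identities for $\phi\psi_\epsilon$.

Outside the strip $|s-s_0|<\epsilon$, the functions $b$ and $c$ are unchanged. Inside it they stay bounded, because the first derivatives of $\psi_\epsilon$ do. Since $m$ is unchanged, $\phi\psi_\epsilon\to\phi$. ∎

The second deformation moves finitely many points of the lift independently.

**Lemma 3.3.** *Let $\phi\in\mathcal D$, and let $z_1,\dots,z_N\in I\times I$ represent distinct points of $\Sigma^\circ$. For any $q_1,\dots,q_N\in Q$ there are $\phi_n\to\phi$ in $\phi\mathcal D_c$ with $u_{\phi_n}(z_i)\to q_i$ in $P$ for all $i$.*

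*Proof of Lemma 3.3.* We first describe a single push. Let $\psi\in\mathcal D$, and let $e\subset\Sigma^\circ$ be an imbedded straight segment that starts at $\psi(z_1)$ and avoids the other points $\psi(z_i)$. Take a thin rectangle $U\subset\Sigma^\circ$ around $e$ which also avoids them. Choose affine coordinates $(x,y)$ on $U$ with $e$ on the axis $x=0$. Trivialize $P$ over $U$ by parallel transport in the $y$-direction, so that $A=\alpha\,dx$.

Choose a compactly supported field $v(y)\partial_y$ whose time-one flow carries the initial point of $e$ to its final point. Choose a bump function $0\le\chi\le1$ with $\chi(0)=1$. Let $\tau_\epsilon\in\mathcal D_c$ be the time-one flow of
$$\chi(x/\epsilon)\,v(y)\,\partial_y .$$
Lift it to an automorphism of $P$ that acts trivially on the factor $G$ of the trivialization. On the fiber over $\psi(z_1)$ it is the parallel transport along $e$, for every $\epsilon$.

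Since $\tau_\epsilon$ preserves $x$,
$$\tau_\epsilon^*A-A=(\alpha\circ\tau_\epsilon-\alpha)\,dx .$$
This form is uniformly bounded and is supported where $|x|=O(\epsilon)$. Along any smooth curve, the derivative of $x$ vanishes almost everywhere on the set where $x=0$. So the pull-back of the form to the curve tends to zero in $L^1$.

Now $\tau_\epsilon^{-1}\circ u_{\tau_\epsilon\psi}$ is the lift of $\psi$ defined by the connection $\tau_\epsilon^*A$. It therefore converges pointwise to $u_\psi$ and stays in a fixed compact set. The Jacobian of $\tau_\epsilon$ is uniformly bounded. Near any point off the axis, $\tau_\epsilon$ is the identity for small $\epsilon$. Dominated convergence gives $\tau_\epsilon\psi\to\psi$. Moreover $u_{\tau_\epsilon\psi}(z_1)$ tends to the transport of $u_\psi(z_1)$ along $e$, while $u_{\tau_\epsilon\psi}(z_i)\to u_\psi(z_i)$ for $i>1$.

Let $X\subset P^N$ be the set of limits of $(u_{\phi_n}(z_i))_i$ along sequences $\phi_n\to\phi$ in $\phi\mathcal D_c$. It is closed and contains $(u_\phi(z_i))_i$.

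Take a point of $X$ whose entries have distinct projections in $\Sigma^\circ$. Transport one entry along a segment $e$ in $\Sigma^\circ$ that avoids the other projections. The new point is again in $X$. To see this, apply the push to each $\phi_n$, using the translate of $e$ that starts at the corresponding point $\phi_n(z_i)$, and choose $\epsilon_n$ small enough.

Each $q_i$ is joined to $u_\phi(z_i)$ by a horizontal path. Approximate the projected paths in $W^{1,1}$ by polygons in $\Sigma^\circ$ with the same initial points, each avoiding the end points of the others. Parallel transport is continuous under this approximation. Moving the entries one after another, we find points of $X$ arbitrarily close to $(q_i)_i$. Since $X$ is closed, it contains $(q_i)_i$. ∎

## 4. The values of the holonomy

### 4.1. An Ambrose–Singer theorem for reparametrizations

**Theorem 4.1.** *In each coset of $\mathcal D_c$, the elements $\phi$ with $W(\phi)=\mathfrak s$ form an open dense subset.*

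*Proof of Theorem 4.1.* Openness follows from Lemma 3.1 and Corollary 2.3. Take a nonempty open subset of the coset, and let $\mathcal V$ be the part of it where $\dim W$ is maximal. By Lemma 3.1, $\mathcal V$ is open, and for each $s\in(0,1)$ the subspace
$$V(\phi,s)=\mathrm{Ad}_{k_\phi(s)}W(\phi)$$
depends continuously on $\phi\in\mathcal V$.

Consequently, a relation "$Y(\phi)\in V(\phi,s)$" that holds throughout $\mathcal V$ passes to the limit along the sequences of Lemmas 3.2 and 3.3. Put
$$\mathfrak n=\bigcap_{\phi\in\mathcal V,\ 0<s<1}V(\phi,s).$$

*Step 1: $[\mathfrak c,\mathfrak b]\subset\mathfrak n$.* By definition $R_\phi(s,t)\in V(\phi,s)$. Lemma 3.2 then gives
$$\Big[\int_0^t(1+w)c\,d\tau,\ \int_t^1(1+w)b\,d\tau\Big]\in V(\phi,s).$$
The part quadratic in $w$ also lies in $V(\phi,s)$, and by scaling this holds for every $w\in C_c^\infty(0,1)$. Let $w$ approach the sum of two point masses at $t_1<t<t_2$, and divide by the Jacobians. We obtain
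$$\big[\hat C(u_\phi(s,t_1)),\ \hat B(u_\phi(s,t_2))\big]\in V(\phi,s)\qquad\text{for all }\phi\in\mathcal V .$$
Lemma 3.3 with $N=2$ now gives $[\hat C(q_1),\hat B(q_2)]\in V(\phi,s)$ for all $q_1,q_2\in Q$.

*Step 2: $[\mathfrak b,\mathfrak n]\subset\mathfrak n$.* Let $Y\in\mathfrak n$ and $\phi\in\mathcal V$. The curve $s\mapsto\mathrm{Ad}_{k(s)^{-1}}Y$ lies in $W(\phi)$, and so does its derivative. Hence
$$[\beta_\phi(s),Y]\in V(\phi,s).$$
Lemma 3.2 gives $[\int_0^1wb\,dt,Y]\in V(\phi,s)$ for all $w$. Therefore $[\hat B(u_\phi(s,t)),Y]\in V(\phi,s)$. Lemma 3.3 with $N=1$ gives $[\hat B(q),Y]\in V(\phi,s)$ for all $q\in Q$.

The two steps show that $\mathfrak s\subset\mathfrak n$. Since $k_\phi(s)$ normalizes $\mathfrak s$, we have $W(\phi)=\mathfrak s$ on $\mathcal V$. ∎

**Theorem 4.2.** *Let $G$ be any Lie group and $(A,B)$ any smooth pair.*

1. *On the square, $H(\mathcal D)\subset H(\mathrm{id})S$. On the cylinder, every $H(\phi)$ is conjugate by an element of $K$ to an element of $H(\mathrm{id})S$.*
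2. *On all three surfaces, every neighborhood in $G$ of a value of $H$ contains a value $h$ such that $H(\mathcal D)$ contains a neighborhood of $h$ in $hS$.*

*Proof of Theorem 4.2.* Let $\phi_r$ be an isotopy from the identity to $\phi$, and put $H_r=H(\phi_r)$. On the square and the cylinder, (2.3) reads
$$H_r^{-1}\partial_rH_r=(1-\mathrm{Ad}_{H_r^{-1}})\nu_r+Y_r,\qquad \nu_r\in\mathfrak b,\quad Y_r\in\mathfrak s .$$
Solve $g_r^{-1}\partial_rg_r=\nu_r$ in $K$ with $g_0=1$. The left logarithmic derivative of $g_rH_rg_r^{-1}$ is $\mathrm{Ad}_{g_r}Y_r\in\mathfrak s$. So this curve stays in $H_0S$. On the square $\nu_r=0$, and hence $g_r=1$. This proves the first claim.

For the second, Theorem 4.1 and Lemma 3.1 give $\phi$ with $W(\phi)=\mathfrak s$ and with $h=H(\phi)$ in the prescribed neighborhood. By Corollary 2.3 there are fields $\zeta_i\partial_s$, supported in $(0,1)^2$, whose variations form a basis of $\mathfrak s$. Composing their flows gives a family $\psi_r$ with $r\in\mathbb R^{\dim\mathfrak s}$. By (2.3), the map $r\mapsto H(\phi\psi_r)$ takes values in $hS$. It is a local diffeomorphism onto this coset at $r=0$. ∎

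In particular, *the holonomy of a square is independent of the parametrization if and only if $[\mathfrak c,\mathfrak b]=0$.* We give two applications in which non-compact groups are needed. The first sharpens the perturbative result of [1] and shows that its order is optimal. Write $H_\lambda$ for the holonomy of $(A,\lambda B)$.

**Corollary 4.3.** *On the square, the 1-jet of $H_\lambda(\phi)$ at $\lambda=0$ is independent of $\phi$ if and only if $[\mathfrak h,\mathfrak b]=0$. The 2-jet is independent of $\phi$ if and only if in addition $[\mathfrak b,\mathfrak b]=0$. In that case $H_\lambda$ is independent of $\phi$ for every $\lambda$.*

*Proof of Corollary 4.3.* Extend the structure group to the group of $n$-jets of curves in $G$. Its Lie algebra is $\mathfrak g\otimes\mathbb R[\lambda]/(\lambda^{n+1})$. The holonomy of $(A,\lambda B)$ in this group is the $n$-jet of $H_\lambda$, and $Q$ is unchanged. The criterion becomes
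$$\lambda[\hat F(q_1),\hat B(q_2)]+\lambda^2[\hat B(q_1),\hat B(q_2)]\equiv0\pmod{\lambda^{n+1}}$$
for all $q_1,q_2\in Q$. All three claims follow. ∎

**Remark 4.4.** Let $\partial\colon E\to G$ be a crossed module, and let $B$ take values in the Lie algebra of $E$, as in [4]. Apply Theorem 4.2 to $E\rtimes G$. By the Peiffer identity, $[\hat C(q_1),\hat B(q_2)]$ is the action of the fake curvature $(\hat F+\partial\hat B)(q_1)$ on $\hat B(q_2)$. So the $E$-valued transport across a given square is invariant exactly when the values of the fake curvature on $Q$ act trivially on $\mathfrak b$.

### 4.2. Large fields

Let $G$ be compact. Then $k_\phi(1)$ lies within distance $\int_\Sigma|\hat B|$ of the identity, so small fields cannot fill a nontrivial coset. Large fields do.

Let $S_\infty$ be the connected subgroup with Lie algebra $[\mathfrak k,\mathfrak k]$. It is semisimple, hence compact. The ideal $\mathfrak k$ commutes with its orthogonal complement in $\mathfrak l$, so $[\mathfrak l,\mathfrak k]=[\mathfrak k,\mathfrak k]$. Therefore the group $S$ of $(A,\lambda B)$ lies in $S_\infty$ for every $\lambda$.

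**Theorem 4.5.** *Let $G$ be compact. For all sufficiently large $\lambda$, the set $H_\lambda(\mathcal D)$ contains a full coset of $S_\infty$. On the square it equals $H_\lambda(\mathrm{id})S_\infty$. On the cylinder it meets exactly the same conjugacy classes as this coset.*

Thus, if $G$ is connected and semisimple and $\mathfrak b$ generates $\mathfrak g$, every element of $G$ is the holonomy of some parametrization once $\lambda$ is large.

*Proof of Theorem 4.5.* By Theorem 4.2 it suffices to prove the first claim. By Lemma 3.3 we can choose $\phi$ such that the vectors $b_\phi(\frac12,t)$, $t\in I$, span $\mathfrak b$.

Put $\epsilon=1/\lambda$. Use $u_\phi$ as a trivialization on the strip $[s_0,s_0+\epsilon]\times I$, and rescale the strip to the unit square by $s=s_0+\epsilon\sigma$. The pair $(A,\lambda B)$ becomes
$$\big(\epsilon\,a_\phi(s_0+\epsilon\sigma,t)\,d\sigma,\ \ b_\phi(s_0+\epsilon\sigma,t)\,d\sigma\wedge dt\big).$$
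It depends smoothly on $(s_0,\epsilon)$, including at $\epsilon=0$. Denote its holonomy by $H^{s_0,\epsilon}$. Its group $S$ always lies in $S_\infty$. At $(s_0,\epsilon)=(\frac12,0)$ the connection is trivial and the values of the 2-form span $\mathfrak b$, so its group $S$ equals $S_\infty$.

The proof of Theorem 4.2, applied within $\mathcal D_c$, gives a family $\psi_r$ of compactly supported reparametrizations of the open square such that
$$r\longmapsto H^{s_0,\epsilon}(\psi_0)^{-1}H^{s_0,\epsilon}(\psi_r)\in S_\infty$$
is a local diffeomorphism at $r=0$ when $(s_0,\epsilon)=(\frac12,0)$. By the inverse function theorem with parameters, its image contains a fixed ball $O$ around $1\in S_\infty$ for all nearby $(s_0,\epsilon)$. This ball is invariant under conjugation by $K$. Choose $N$ with $O^N=S_\infty$.

For large $\lambda$, take $N$ consecutive strips of width $1/\lambda$ starting at $s=\frac12$, and reparametrize them independently. The holonomy becomes
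$$m_\phi\,g_Ny_N\,g_{N-1}\cdots y_1\,g_0,$$
with fixed $g_i\in K$ and arbitrary $y_i\in O$. These products fill a coset of $O^N=S_\infty$. ∎

## 5. Invariance of the trace on squares and cylinders

In this section $\Sigma$ is the square or the cylinder.

**Theorem 5.1.** *Let $\rho$ be a finite-dimensional representation of any Lie group $G$, and put $h=H(\mathrm{id})$. The following are equivalent.*

1. *$\operatorname{Tr}\rho(H(\phi))$ is independent of $\phi\in\mathcal D$.*
2. *$\operatorname{Tr}\rho$ is constant on $hS$.*
3. *$\operatorname{Tr}\big(\rho(h)\rho(X_1)\cdots\rho(X_j)\big)=0$ for all $j\ge1$ and all $X_1,\dots,X_j\in\mathfrak s$.*

*Proof of Theorem 5.1.* The function $\operatorname{Tr}\rho$ is real analytic on the connected manifold $hS$. The expressions in 3 are its left-invariant derivatives at $h$, so 2 and 3 are equivalent.

The first part of Theorem 4.2 shows that 2 implies 1. Conversely, assume 1. By both parts of that theorem, $\operatorname{Tr}\rho$ is constant on a nonempty open subset of a coset conjugate to $hS$. Analyticity gives 2. ∎

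To classify the solutions we need a classical fact (see [12]), whose proof we recall.

**Lemma 5.2.** *Every automorphism $\alpha$ of a nonzero compact semisimple Lie algebra fixes a nonzero vector.*

*Proof of Lemma 5.2.* Suppose not, and let $L$ be the group of inner automorphisms. The map $g\mapsto g\alpha g^{-1}$ from $L$ to $\alpha L$ then has invertible differential. Its image is open and compact, so it is all of $\alpha L$. Hence no element of $\alpha L$ fixes a nonzero vector. But some element of $\alpha L$ preserves a Cartan subalgebra and a Weyl chamber, and it fixes the sum of the positive coroots. ∎

**Theorem 5.3.** *For compact $G$ the following are equivalent.*

1. *The trace of $H(\phi)$ in every representation is independent of $\phi$. Equivalently, its conjugacy class is independent of $\phi$.*
2. *$[\mathfrak c,\mathfrak b]=0$.*
3. *There is a decomposition $\mathfrak l=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak z$ into $\Phi$-invariant ideals, with $\mathfrak g_0,\mathfrak g_1$ semisimple and $\mathfrak z$ abelian, such that on $Q$*
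$$F_A=F_0+F_1+F_{\mathfrak z},\qquad B=-F_1+B_{\mathfrak z}.$$

*Here subscripts denote components.*

*Proof of Theorem 5.3.* Assume 1. Every vector $H^{-1}\delta H$ then lies in the image of $1-\mathrm{Ad}_{H^{-1}}$. So it is orthogonal to all vectors fixed by $\mathrm{Ad}_H$. Choose $\phi$ with $W(\phi)=\mathfrak s$. By Corollary 2.3, $\mathrm{Ad}_{H(\phi)}$ fixes no nonzero vector of $\mathfrak s$.

The algebra $\mathfrak s$ is an ideal of the compact Lie algebra $\mathfrak l$ and lies in $[\mathfrak l,\mathfrak l]$, so it is semisimple. It is preserved by $\mathrm{Ad}_{H(\phi)}$. Lemma 5.2 gives $\mathfrak s=0$, which is 2. The converse follows from Theorem 4.2.

Assume 2. Since $\mathfrak b\subset\mathfrak c+\mathfrak h$, we have $[\mathfrak b,\mathfrak b]\subset[\mathfrak h,\mathfrak b]\subset\mathfrak b$. Likewise $[\mathfrak c,\mathfrak c]\subset\mathfrak c$. So $\mathfrak b$ and $\mathfrak c$ are commuting compact Lie algebras with sum $\mathfrak l$. Take $\mathfrak g_1=[\mathfrak b,\mathfrak b]$ and $\mathfrak g_0=[\mathfrak c,\mathfrak c]$, and let $\mathfrak z$ be the sum of the centers of $\mathfrak b$ and $\mathfrak c$. Then $B$ has no $\mathfrak g_0$-component and $B+F_A$ has no $\mathfrak g_1$-component. This is 3.

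Finally, 3 gives $\mathfrak b\subset\mathfrak g_1\oplus\mathfrak z$ and $\mathfrak c\subset\mathfrak g_0\oplus\mathfrak z$, hence 2. ∎

The three summands correspond to the three cases of [1]. On a cylinder, $\Phi$ may act nontrivially on $\mathfrak z$. So even the abelian part need not reduce to an abelian subgroup of $G$.

On a square, let $A_1$ be the $\mathfrak g_1$-component of $A$ in the trivialization $u_{\mathrm{id}}$. Equation (2.2) splits, and the non-abelian Stokes formula [1, Theorem 3.5] gives
$$H=\mathrm{Hol}_{A_1}(\partial\Sigma)\,\exp\Big(-\int_\Sigma B_{\mathfrak z}\Big).$$
Thus an invariant holonomy is always a boundary holonomy times an abelian flux.

One might expect a single faithful trace to force the splitting. The next result gives the sharp range in which it does.

**Corollary 5.4.** *The invariance of $\operatorname{Tr}\rho(H)$ alone implies the conditions of Theorem 5.3 in each of the following cases.*

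1. *$G=SU(2)$ or $SU(3)$, and $\rho$ is the defining representation.*
2. *$G$ is compact, $\Sigma$ is the square, $\rho$ is unitary with injective differential, and $\int_\Sigma\|\rho(\hat B)\|<\pi/2$ in the operator norm.*

*The first statement fails for $SU(4)$, and the constant $\pi/2$ cannot be increased.*

*Proof of Corollary 5.4.* In the first case the trace determines the characteristic polynomial, and hence the conjugacy class.

In the second case, for each unit vector $v$ the curve $\rho(k(s))v$ on the unit sphere has length less than $\pi/2$. So $\operatorname{Re}\langle\rho(h)v,v\rangle>0$. For $0\neq X\in\mathfrak s$ it follows that
$$\operatorname{Re}\operatorname{Tr}\big(\rho(h)\rho(X)^2\big)=-\operatorname{Re}\operatorname{Tr}\big(\rho(X)^*\rho(h)\rho(X)\big)<0 .$$
This contradicts Theorem 5.1. Hence $\mathfrak s=0$.

For sharpness take $G=SU(4)$, the trivial connection, and
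$$\hat B=\tfrac\pi2\operatorname{diag}(i,i,-i,-i)+\epsilon\operatorname{diag}(y,y),$$
where $y\colon\Sigma\to\mathfrak{su}(2)$ has non-commuting values. For every $\phi$ we have $H(\phi)=\operatorname{diag}(-ig,ig)$ with some $g\in SU(2)$. So the trace vanishes identically. Yet $\mathfrak s\cong\mathfrak{su}(2)$ for $\epsilon\ne0$, and $\int_\Sigma\|\hat B\|\to\pi/2$ as $\epsilon\to0$. ∎

## 6. Loops of loops

On the torus, elements of $\mathcal D$ may move the loop of initial points $t=0$. This is excluded by assumption A) in Sect. 6 of [1], and it brings in the term $D$ of (2.3).

Define $\ell_\phi$ by $u_\phi(0,1)=p\,\ell_\phi$. Put $m=m_{\mathrm{id}}$ and $\ell=\ell_{\mathrm{id}}$. These are the $A$-holonomies of the two coordinate circles.

**Theorem 6.1.** *Let $G$ be compact and let $\Sigma$ be the torus. The conjugacy class of $H(\phi)$ is independent of $\phi\in\mathcal D$ if and only if $\mathfrak l$ is abelian and*
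$$\hat F(q)+(1-\mathrm{Ad}_{\ell^{-1}})\hat B(q)\ \in\ (1-\mathrm{Ad}_{m^{-1}})\,\mathfrak l\qquad\text{for all }q\in Q.\tag{6.1}$$

*Proof of Theorem 6.1.* Suppose the conjugacy class is constant. The implications $1\Rightarrow2\Rightarrow3$ of Theorem 5.3 used only Corollary 2.3, Theorem 4.1 and algebra. So they hold on the torus, and we have the orthogonal splitting $\mathfrak l=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak z$. Taking $Z=\xi(s)\partial_t$ in (2.3), we find that for all $\phi$ and $s$
$$Y(s):=\mathrm{Ad}_{k(s)^{-1}}D(s)\quad\text{is orthogonal to the vectors fixed by }\mathrm{Ad}_{H(\phi)}.\tag{6.2}$$

We compute the semisimple components of $Y$. Since $K$ acts trivially on $\mathfrak g_0$, we have $Y_0(s)=f_0(s,0)$. Also $Y_1(s)=\mathrm{Ad}_{k(s)^{-1}}f_1(s,1)$.

Consider the horizontal lift of the loop $\phi(\cdot,1)=\phi(\cdot,0)$ that starts at $u(0,1)$. It equals $u(s,0)\ell_\phi$. By (2.1) it also equals $u(s,1)g(s)$, where $g'g^{-1}=\int_0^1f\,dt$ and $g(0)=1$. This integral has the same $\mathfrak g_1$-component as $-\beta$. So $\mathrm{Ad}_{g(s)}=\mathrm{Ad}_{k(s)}$ on $\mathfrak g_1$, and therefore
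$$Y_1(s)=\mathrm{Ad}_{\ell_\phi^{-1}}f_1(s,0).$$

By Lemma 3.3 we can choose $\phi$ so that the vectors $f(s,0)$ span $\mathfrak h$. The projections of $\mathfrak h$ to $\mathfrak g_0$ and $\mathfrak g_1$ are onto, because they agree with those of $\mathfrak c$ and $\mathfrak b$ respectively. So the vectors $Y_i(s)$ span $\mathfrak g_i$ for $i=0,1$. By (6.2), $\mathrm{Ad}_{H(\phi)}$ fixes no nonzero vector in either ideal. Lemma 5.2 gives $\mathfrak g_0=\mathfrak g_1=0$, so $\mathfrak l$ is abelian.

It remains to show that, for abelian $\mathfrak l$, invariance is equivalent to (6.1). Both $K$ and the identity component of $\Phi$ now act trivially on $\mathfrak l$. So $\Phi$ acts on $\mathfrak l$ through $\pi_1(\Sigma)=\mathbb Z^2$. For every $\phi$ we then have $R=0$, $\mathrm{Ad}_{H(\phi)}=\mathrm{Ad}_m$ on $\mathfrak l$, and
$$D(s)=J(s,0)\,\big(\hat C-\mathrm{Ad}_{\ell^{-1}}\hat B\big)(u_\phi(s,0)).$$

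If (6.1) holds, (2.3) shows that $\delta H$ is always tangent to the conjugacy class of $H$. So all characters are constant along isotopies.

Conversely, (6.2) places $D(s)$ in $(1-\mathrm{Ad}_{m^{-1}})\mathfrak l$. By Lemma 3.3, the point $u_\phi(\frac12,0)$ can approach any $q\in Q$. This gives (6.1). ∎

When $A$ and $B$ reduce to one abelian subgroup, (6.1) says that $A$ is flat on the torus. There are also non-flat solutions. Let $G=SU(2)$, and let $A$ reduce to the normalizer of a maximal torus $T$, with $m\in T$ and $\ell\notin T$. Then $\mathrm{Ad}_\ell=-1$ on $\operatorname{Lie}(T)$. So $B=-\frac12F_A$ satisfies (6.1), whatever the curvature.

## 7. Conclusions

For squares and cylinders, the dependence of the holonomy on the parametrization is governed by the single Lie algebra $\mathfrak s$. For the observables proposed in [1] this has two consequences.

1. With a compact gauge group, invariance of the conjugacy class requires the splitting of Theorem 5.3. On a torus with no preferred loop of initial points, only the abelian fields of Theorem 6.1 remain. For $SU(2)$ and $SU(3)$ these conclusions follow from the invariance of the fundamental trace alone.

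2. Without these conditions, the holonomy of a square or cylinder varies in every direction of $S$. For compact groups and large $B$, nothing in the holonomy of a square survives reparametrization except its coset modulo $S_\infty$.

We have not determined the exact shape of the set $H(\mathcal D)$ inside its coset when $B$ is not large. On the torus, our criterion concerns the conjugacy class for compact groups, not a single arbitrary trace.

## References

[1] A.S. Cattaneo, P. Cotta-Ramusino, M. Rinaldi, *Loop and path spaces and four-dimensional BF theories: connections, holonomies and observables*, Commun. Math. Phys. **204**, 493–524 (1999); math/9803077. Theorem numbers refer to the arXiv text.

[2] C. Teitelboim, *Gauge invariance for extended objects*, Phys. Lett. **B 167**, 63–68 (1986).

[3] O. Alvarez, L.A. Ferreira, J. Sánchez-Guillén, *A new approach to integrable theories in any dimension*, Nucl. Phys. **B 529**, 689–736 (1998).

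[4] J. Baez, U. Schreiber, *Higher gauge theory: 2-connections on 2-bundles*, hep-th/0412325.

[5] S. Chatterjee, A. Lahiri, A.N. Sengupta, *Parallel transport over path spaces*, arXiv:0906.1864.

[6] U. Schreiber, K. Waldorf, *Connections on non-abelian gerbes and their holonomy*, Theory Appl. Categ. **28**, 476–540 (2013).

[7] O. Alvarez, L.A. Ferreira, J. Sánchez-Guillén, *Integrable theories and loop spaces: fundamentals, applications and new developments*, arXiv:0901.1654.

[8] R. Voorhaar, *Parallel 2-transport and 2-group torsors*, arXiv:1811.10060.

[9] D. Bak, A. Gustavsson, *A reparametrization invariant nonabelian surface holonomy*, arXiv:2605.26853.

[10] A.J. Krener, *A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems*, SIAM J. Control **12**, 43–52 (1974).

[11] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, New York (1963).

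[12] A. Borel, G.D. Mostow, *On semi-simple automorphisms of Lie algebras*, Ann. of Math. **61**, 389–405 (1955).
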